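\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbf{P}}}
\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\CC}{{\mathbf{C}}}
\newcommand{\QQ}{{\mathbf{Q}}}
\newcommand{\VV}{{\mathbf{V}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\cZ}{{\mathcal{Z}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{procedure}[lemma]{Procedure}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

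\begin{document}
\title[Elliptic varieties with arbitrary singularities]{The Mordell-Weil rank
of elliptic varieties with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the rank of an elliptic curve over $\CC(t_1,\dots,t_m)$ through
explicit linear equations built from its Weierstrass coefficients, with no
assumption on the singularities of the Weierstrass model. The only exceptions
are pull-backs of non-rational elliptic surfaces. These are also recognized by
linear equations, and for them we reduce the problem to the Picard number of one
surface. This removes the purity and admissibility hypotheses from theorems of
Hulek and Kloosterman. Outside the exceptional case we also bound the heights of
generators in terms of the degree of the equation.
\end{abstract}
\maketitle

\section{Introduction}\label{secInt}

All varieties in this paper are complex. We consider elliptic fibrations $\pi$
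with a section over a rational variety of dimension $m\geq 1$. The case of main
interest is $m=2$, that of elliptic threefolds. The generic fiber of $\pi$ is an
elliptic curve $E$ over $K=\CC(\PP^m)$, and we always assume that $E$ is not
obtained by base change from $\CC$. The Mordell-Weil group $\MW(\pi)=E(K)$ is
then finitely generated, by the theorem of Lang and N\'eron.

Let $R=\CC[z_0,\dots,z_m]$. For some $n\geq 1$ the curve $E$ has an equation
\begin{equation}\label{eqnWei}
 y^2=x^3+Px+Q,\qquad P\in R_{4n},\ Q\in R_{6n},\ \Delta:=4P^3+27Q^2\neq 0,
\end{equation}
which is minimal, i.e., no non-constant $f\in R$ satisfies $f^4\mid P$ and
$f^6\mid Q$. It defines a hypersurface $Y$ of dimension $m+1$ in
$\PP:=\PP(2n,3n,1,\dots,1)$.

For $m=2$, Hulek and Kloosterman \cite[Theorem 1.1]{HK} proved that
$\rank\MW(\pi)+1$ is the rank of the group of Hodge classes in $H^4(Y,\ZZ)$,
provided that the Hodge structure on $H^4(Y,\QQ)$ is pure. They turned this into
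a formula for the rank \cite[Theorem 1.4]{HK} under two hypotheses. The first is
that $Y$ is admissible, which requires its singularities to be weighted
homogeneous. The second is the surjectivity of a certain map, which forces
$h^{3,1}(Y)=0$. If only the first holds they obtain an upper bound.

Our aim is to treat every equation (\ref{eqnWei}). The first step is to see that
purity is automatic, and that one can recover the whole group. Let
$H=Y\cap\{z_0=0\}$, and let $\Hdg(Y)\subset H_{2m}(Y,\ZZ)$ be the group of
classes whose image in $H_{2m}(Y,\CC)$ has type $(-m,-m)$.

\begin{theorem}\label{thmPure}
The Hodge structure on $H^{2m}(Y,\QQ)$ is pure of weight $2m$, and
\[ \MW(\pi)\cong \Hdg(Y)/\ZZ[H].\]
\end{theorem}

We write $h^{p,q}(Y)$ for the Hodge numbers of $H^{2m}(Y,\QQ)$. The next problem
is to decide how many of the classes of type $(m,m)$ are rational. Let
$S\to\PP^1$ be a smooth relatively minimal elliptic surface with a section, and
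let $E_S/\CC(u)$ be its generic fiber. We say that $\pi$ is \emph{induced from
$S$} if $E\cong E_S\otimes_{\CC(u)}K$ for some $\CC$-embedding $\CC(u)\to K$. It
turns out that such surfaces are the only obstruction.

\begin{theorem}\label{thmRank}
We have
\[ \rank\MW(\pi)=h^{m,m}(Y)-1-\max_S\left(h^{1,1}(S)-\rho(S)\right),\]
where $S$ runs over the elliptic surfaces from which $\pi$ is induced, and the
maximum is $0$ if there are none. Moreover, the following are equivalent:
\begin{enumerate}
\item $\pi$ is not induced from a surface $S$ with $p_g(S)>0$;
\item $h^{m+1,m-1}(Y)=0$;
\item $\rank\MW(\pi)=h^{2m}(Y)-1$;
\item $\MW(\pi)\cong H_{2m}(Y,\ZZ)/\ZZ[H]$.
\end{enumerate}
\end{theorem}

For Theorem~\ref{thmPure} we restrict to a general line in $\PP^m$, so that no
explicit resolution of $Y$ is needed. For Theorem~\ref{thmRank} we show that a
non-zero holomorphic two-form forces $E$ to descend to a field of one variable.

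In the second part of the paper we calculate the Hodge numbers of $H^{2m}(Y)$.
Let $\Omega^2_e$ be the space of two-forms on $\CC^{m+1}$ with coefficients in
$R_{e-2}$. For $k\geq 0$ let $\cZ_k$ be the space of pairs
$(a,b)\in\Omega^2_{(6k-1)n}\oplus\Omega^2_{(6k+1)n}$ such that
\begin{equation}\label{eqnZ}
 da=db=0,\qquad dQ\wedge a+dP\wedge b=0,\qquad P\,dP\wedge a=3\,dQ\wedge b.
\end{equation}
For any two functions $p,q$ these equations have the trivial solution
\[ D(p,q):=\left(dP\wedge dp+dQ\wedge dq,\;
 dQ\wedge dp-\tfrac13P\,dP\wedge dq\right).\]
Let $\cB_k\subset\cZ_k$ consist of those $D(p,q)$ which have polynomial
coefficients, where $p\in\Delta^{-1}R_{(6k+7)n}$ and
$q\in\Delta^{-1}R_{(6k+5)n}$. Set
\[ r_0=\dim\cZ_0,\qquad r_1=\dim\cZ_1/\cB_1,\qquad r_2=\dim\cZ_2/\cB_2.\]
These numbers are obtained from the coefficients of $P$ and $Q$ by linear
algebra. One does not have to locate or analyze any singular point.

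\begin{theorem}\label{thmMain}
For every minimal equation \textup{(\ref{eqnWei})} we have
\[ h^{m+1,m-1}(Y)=r_0,\qquad h^{m,m}(Y)=r_2-2r_0+1,\qquad h^{2m}(Y)=r_2+1.\]
The Mordell-Weil rank is given as follows.
\begin{enumerate}
\item If $r_0=0$, then $\MW(\pi)\otimes\CC\cong\cZ_1/\cB_1$ and
$\rank\MW(\pi)=r_1$.
\item If $r_0>0$ and $r_2=2r_0$, then $\rank\MW(\pi)=0$.
\item If $r_0>0$ and $r_2>2r_0$, then $\pi$ is induced from an elliptic surface
$S$ with $p_g(S)=r_0$, and
\[\rank\MW(\pi)=r_2-12r_0-10+\rho(S).\]
\end{enumerate}
\end{theorem}

By Theorem~\ref{thmRank} we are in case (1) unless $\pi$ is induced from a
non-rational elliptic surface. For threefolds with reduced discriminant the
formula takes the following form.

\begin{corollary}\label{corRed}
Suppose that $m=2$, that $\Delta$ is squarefree and that $\pi$ is not induced
from a non-rational elliptic surface. Then $\rank\MW(\pi)+\binom{n+2}{2}$ is the
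dimension of the space of pairs $(\xi,\eta)$ of divergence-free vector fields on
$\CC^3$, with coefficients in $R_{5n-2}$ and $R_{7n-2}$ respectively, such that
\[ \xi(Q)+\eta(P)=0\quad\mbox{and}\quad P\,\xi(P)=3\,\eta(Q).\]
\end{corollary}

As an application we get an effective Mordell-Weil theorem. By the height of a
section we mean the height, in the sense of Shioda, of its restriction to a
general line. It differs from the degree of the $x$-coordinate by $O(n)$.

\begin{theorem}\label{thmHeight}
There is a constant $c$, depending only on $m$, such that if $r_0=0$ then
$\MW(\pi)$ is generated by sections of height at most $\exp((2n)^c)$.
\end{theorem}

\begin{remark}
We do not calculate the number $\rho(S)$ in case (3). This case has to be
treated separately: once it is allowed, the rank is not a constructible function
of the coefficients of $P$ and $Q$, and Theorem~\ref{thmHeight} is false
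(Example~\ref{exaK3}). Over $\overline{\QQ}$ there is an algorithm for $\rho(S)$
if $p_g(S)=1$ \cite{Cha}, and one which relies on the Tate conjecture in general
\cite{PTL}.
\end{remark}

Several formulas related to that of \cite{HK} have been found since. For
$y^2=x^3+Q$, Cogolludo-Agust\'{\i}n and Libgober \cite{CL} relate the rank to
the Alexander polynomial of the curve $Q=0$. If this curve has only nodes and
cusps, Kloosterman \cite{Klo} reads off the rank from the syzygies of the ideal
of the cusps. The rank of $\MW(\pi)$ is also the $\QQ$-factoriality defect of
$Y$. Park and Popa \cite{PP} show that this defect is a difference of Betti
numbers for varieties with rational singularities, and Jung and Saito
\cite{JS2} weaken the hypothesis to $2$-semi-rational singularities. For
hypersurfaces with isolated weighted homogeneous singularities, Jung and Saito
\cite{JS1} calculate the topological defect from the pole order spectral
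sequence. These results restrict either the $j$-invariant or the singularities.
Theorem~\ref{thmRank} gives a necessary and sufficient condition for the Betti
number formula, and Theorem~\ref{thmMain} applies to every $Y$.

We use several ideas from earlier work. Once purity is known,
Theorem~\ref{thmPure} is a form of the homological Lefschetz $(1,1)$-theorem,
cf.\ \cite{Jan}. Two-forms on elliptic threefolds were studied by Campana and
Peternell \cite{CP}, and the rigidity which we use for non-constant $j$ is of
the same nature as that in \cite[II, \S4.4]{Del}. For constant $j$ we use a
classical argument of de Franchis and Comessatti on cyclic covers, see
\cite{CC}. The description of cohomology classes by closed Jacobian syzygies
comes from Dimca \cite[Chapter 6]{Dim}. For $m=2$, $P=0$ and squarefree $Q$, our
calculation is close to that of Dimca and Sticlaru \cite{DS} for Milnor fibers
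of plane curves.

The paper has three parts. In Section~\ref{secSetup} we prove
Theorem~\ref{thmPure}. Section~\ref{secForms} deals with holomorphic two-forms,
and Section~\ref{secCompare} contains the proof of Theorem~\ref{thmRank}. In
Section~\ref{secPole} we map $\cZ_k$ to cohomology, and in
Section~\ref{secExact} we determine the kernel of this map.
Section~\ref{secMethod} proves Theorem~\ref{thmMain} and summarizes the
resulting method. Examples follow in Section~\ref{secExa}, and
Theorem~\ref{thmHeight} is proved in Section~\ref{secApp}. We use standard facts
on mixed Hodge structures \cite{Del} and on elliptic surfaces \cite{SS} freely.

\part{The Mordell-Weil group and the homology of the Weierstrass model}

\section{Set-up}\label{secSetup}

Cohomology has rational coefficients unless stated otherwise. Put
$g=x^3+Px+Q$ and $o=(1:1:0:\dots:0)$. The projection
$\psi:Y\setminus\{o\}\to\PP^m$ is flat, and its fibers are reduced and
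irreducible affine cubics. Let $\Sigma$ be the union of $o$ and the singular
locus of $Y$. A point of $\Sigma\setminus\{o\}$ is the unique singular point of
its fiber, so it satisfies $y=\Delta=0$. Hence $\dim\Sigma\leq m-1$. Set
\[ Y^*=Y\setminus\Sigma,\qquad Y^\circ=Y^*\setminus\{y=0\}.\]
Since $\Sigma$ has no homology in degrees $2m-1$ and $2m$, Poincar\'e duality on
$Y^*$ gives
\begin{equation}\label{eqnPD}
 H_{2m}(Y,\ZZ)\cong H^2(Y^*,\ZZ),\qquad H^{2m}(Y)\cong H^2(Y^*)^\vee(-m-1).
\end{equation}
The second map is an isomorphism of mixed Hodge structures.

Let $\iota$ be the involution $y\mapsto-y$. We denote the anti-invariant part of
a cohomology group by a superscript $-$, and we set
\[ M:=H^2(Y^*)^-.\]
The quotient $Y/\iota$ is a weighted projective space, so the invariant part of
$H_{2m}(Y)$ is spanned by $[H]$. Moreover $\iota$ fixes $Y\setminus Y^\circ$
pointwise, so $H^{2m}_c(Y^\circ)^-=H^{2m}(Y)^-$. Therefore
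\begin{equation}\label{eqnM}
 H^2(Y^*)=\QQ[H]\oplus M\quad\mbox{and}\quad M=H^2(Y^\circ)^-.
\end{equation}

For a non-empty Zariski open $U\subset\PP^m\setminus\{\Delta=0\}$ let
$Y^\circ_U=Y^\circ\cap\psi^{-1}(U)$. This is the complement of the $2$-torsion
in a smooth family of elliptic curves $\cE\to U$. Let $\VV$ be the local system
on $U$ formed by the first cohomology groups of these curves.

\begin{lemma}\label{lemRes}
We have $H^2(Y_U^\circ)^-=H^1(U,\VV)$, and the restriction map
$M\to H^1(U,\VV)$ is injective.
\end{lemma}

\begin{proof}
The anti-invariant cohomology of an elliptic curve minus its $2$-torsion is
concentrated in degree one, where it equals the $H^1$ of the complete curve. The
Leray spectral sequence gives the first claim. The kernel of
$H^2(Y^\circ)\to H^2(Y^\circ_U)$ is spanned by the classes of the prime divisors
in $Y^\circ\setminus Y_U^\circ$. These are preimages of hypersurfaces in
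$\PP^m$, because the fibers of $\psi$ are irreducible. Hence the kernel consists
of invariant classes.
\end{proof}

Let $\ell\subset\PP^m$ be a general line. It meets the components of $\Delta=0$
transversally at general points, so the restriction of (\ref{eqnWei}) to $\ell$
is again minimal. We write $Y_\ell$, $Y^*_\ell$, $M_\ell$, etc., for the
corresponding objects. By minimality, the singularities of the surface $Y_\ell$
outside $o$ are rational double points, and $o$ is at worst a quotient
singularity. The smooth elliptic surface $S_\ell\to\ell$ maps to $Y_\ell$ by
contracting the zero section and the fiber components disjoint from it.

\begin{proposition}\label{prpPure}
The restriction map $M\to M_\ell$ is injective. The Hodge structure $M$ is pure
of weight $2$, and $M=W_2H^2(Y^\circ_U)^-$ for every $U$.
\end{proposition}

\begin{proof}
Take first $U=\PP^m\setminus\{\Delta=0\}$. By Zariski's theorem
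$\pi_1(U\cap\ell)\to\pi_1(U)$ is surjective. Hence
$H^1(U,\VV)\to H^1(U\cap\ell,\VV)$ is injective, and by Lemma~\ref{lemRes} so is
$M\to M_\ell$. The projective surface $Y_\ell$ has only quotient singularities,
so $H^2(Y_\ell)$ is pure. By (\ref{eqnPD}) the Hodge structure $M_\ell$ is pure
of weight $2$, and so is its substructure $M$.

Now let $U$ be arbitrary and let $X$ be a smooth projective compactification of
$Y^*$. Then $W_2H^2(Y_U^\circ)$ is the image of $H^2(X)$, and the restriction
map factors through $H^2(Y^*)$. This gives the last claim.
\end{proof}

In particular $M$ is a quotient of $H^2(X)$. So it is polarizable, and its types
are among $(2,0)$, $(1,1)$ and $(0,2)$.

\begin{proof}[Proof of Theorem~\ref{thmPure}]
Purity follows from (\ref{eqnPD}), (\ref{eqnM}) and Proposition~\ref{prpPure}.

The generic fiber of $\psi$ is $E$ minus its origin, and the Picard group of
this curve is $E(K)$. The kernel of the surjection $\Pic(Y^*)\to E(K)$ is
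generated by the prime divisors which do not dominate $\PP^m$. These are
pull-backs from $\PP^m$, since the fibers of $\psi$ are reduced and irreducible.
Hence $\MW(\pi)\cong\Pic(Y^*)/\ZZ H$, and $\Pic(Y^*)$ is finitely generated.

For every prime $l$ the Kummer sequence shows that
$\Pic(Y^*)\otimes\ZZ_l\to H^2(Y^*,\ZZ_l)$ is injective. Its cokernel is the Tate
module of the Brauer group, which is torsion-free. So
$c_1:\Pic(Y^*)\to H^2(Y^*,\ZZ)$ is injective with torsion-free cokernel.
Finally, $H^2(X)\to H^2(Y^*)$ is a surjection of polarizable Hodge structures,
so every rational class of type $(1,1)$ lifts to one on $X$. By Lefschetz'
$(1,1)$-theorem the image of $c_1$ has finite index in $\Hdg(Y)$. It is
therefore equal to $\Hdg(Y)$.
\end{proof}

\section{Holomorphic two-forms}\label{secForms}

Suppose that $\pi$ is induced from $S$, and let $M_S$ be the Hodge structure $M$
attached to $E_S$. From the description of $S$ as a resolution of its
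Weierstrass model we see that $H^2(S)$ is the direct sum of $M_S$ and a space of
algebraic classes.

For suitable open sets $U\subset\PP^m$ and $U'\subset\PP^1$, the family
$Y^\circ_U\to U$ is the pull-back of the corresponding family over $U'$ along a
dominant morphism $U\to U'$. By Proposition~\ref{prpPure} this gives a morphism
of Hodge structures $M_S\to M$. It is injective, by Lemma~\ref{lemRes} and the
fact that the image of $\pi_1(U)$ has finite index in $\pi_1(U')$. We regard
$M_S$ as a direct summand of $M$.

\begin{proposition}\label{prpForms}
Suppose that $M^{2,0}\neq0$. Then $\pi$ is induced from an elliptic surface $S$
with $p_g(S)>0$. If moreover $M^{1,1}\neq0$, then $S$ can be chosen such that
$M_S^{2,0}=M^{2,0}$.
\end{proposition}

\begin{proof}
Recall that by L\"uroth's theorem every subfield of $K$ of transcendence degree
one over $\CC$ has the form $\CC(u)$.

\textbf{Non-constant $j$-invariant.} Let $X$ be a smooth projective
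compactification of $\cE$. The kernel of $H^2(X)\to H^2(Y_U^\circ)$ has type
$(1,1)$. So $M^{2,0}$ is the space of holomorphic two-forms $\omega$ on $X$ with
$\iota^*\omega=-\omega$.

Take a small ball $B\subset U$ on which $dj$ has no zero. Over $B$ we have
$\cE=(\CC\times B)/(\ZZ+\ZZ\tau)$, with $\tau$ holomorphic on $B$ and $d\tau$
proportional to $dj$. Let $w$ be the coordinate on $\CC$ and write
$\omega=dw\wedge\alpha+\beta$, where $\alpha$ and $\beta$ are forms on $B$ which
depend holomorphically on $w$. Invariance under the lattice means that $\alpha$
is doubly periodic, hence independent of $w$, and that
\[ \beta(w+1)=\beta(w),\qquad \beta(w+\tau)=\beta(w)-d\tau\wedge\alpha.\]
Thus $\partial\beta/\partial w$ is doubly periodic, hence independent of $w$,
and it vanishes by the first equation. The second equation now gives
$d\tau\wedge\alpha=0$, and anti-invariance gives $\beta=0$. Since $\omega$ is
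closed we conclude that
\begin{equation}\label{eqnOmega}
 \omega=f\,dw\wedge dj,\qquad df\wedge dj=0,
\end{equation}
for some holomorphic function $f$ on $B$.

Let $L=\CC(u)$ be the algebraic closure of $\CC(j)$ in $K$. It consists of the
elements of $K$ whose differential is proportional to $dj$. Fix $\omega\neq0$.
Its image in $\Omega^1_{\cE/U}\otimes\Omega^1_U$ is an algebraic section, and by
(\ref{eqnOmega}) it is a multiple of $dj$. So $f\,dw$ is an invariant
differential on $E$, defined over $K$. Choose the equation
$y_1^2=x_1^3+P_1x_1+Q_1$ of $E$ over $K$ for which this differential is
$dx_1/y_1$. Up to constants, $P_1$ and $Q_1$ are the Eisenstein series of the
lattice $f(\ZZ+\ZZ\tau)$. By (\ref{eqnOmega}) they lie in $L$, so they define an
elliptic surface $S$ from which $\pi$ is induced.

The functions $x_1,y_1$ depend only on $w$, $\tau$ and $f$. Hence
$\omega=(dx_1/y_1)\wedge dj$. By (\ref{eqnOmega}) every other element of
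$M^{2,0}$ is the product of $\omega$ with an element of $L$. So all elements of
$M^{2,0}$ are pull-backs of rational two-forms on $S$. These forms are
holomorphic on $S$, because their pull-backs under the dominant rational map
$X\dashrightarrow S$ are holomorphic. This shows that $M_S^{2,0}=M^{2,0}$.

\textbf{Constant $j$-invariant.} In this case there are an elliptic curve
$E_0/\CC$, a subgroup $G\subset\Aut(E_0)$ of order $d\in\{2,3,4,6\}$, and a
smooth projective variety $C$ with a faithful $G$-action, such that $\CC(C)^G=K$
and $E$ is the generic fiber of $(C\times E_0)/G\to C/G$.
Proposition~\ref{prpPure} and the K\"unneth formula give
\[ M=\left(H^1(C)\otimes H^1(E_0)\right)^G.\]
Let $\chi$ be the character of $G$ on $H^{1,0}(E_0)$, and let
$A_\chi,A_{\bar\chi}\subset H^0(C,\Omega^1_C)$ be the eigenspaces for $\chi$ and
$\bar\chi$. Then
\begin{equation}\label{eqnEigen}
 M^{2,0}=A_{\bar\chi}\otimes H^{1,0}(E_0),\qquad \dim M^{1,1}=2\dim A_\chi.
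\end{equation}
In particular $A_{\bar\chi}\neq0$. The set $\{\chi,\bar\chi\}$ is stable under
Galois conjugation. Hence $A_\chi+A_{\bar\chi}$ is the space of one-forms of a
quotient $T$ of the Albanese variety of $C$. The group $G$ acts on $T$ by affine
maps, in such a way that $C\to T$ is equivariant.

Suppose that $M^{1,1}\neq0$, i.e., $A_\chi\neq0$. For $\alpha\in A_\chi$ and
$\alpha'\in A_{\bar\chi}$ the form $\alpha\wedge\alpha'$ is $G$-invariant. It
descends to a holomorphic form on $\PP^m$, so it is zero. Since both eigenspaces
are non-zero, all forms in $A_\chi+A_{\bar\chi}$ are pointwise proportional.
Hence the image of $C$ in $T$ is a curve. Let $\Gamma$ be its normalization. All
of $A_{\bar\chi}$ is pulled back from $\Gamma$.

Suppose that $M^{1,1}=0$. Then $\chi\neq\bar\chi$, so $d>2$, and $G$ acts on the
Lie algebra of $T$ by scalars. The period lattice of $T$ is then a free module
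over the principal ideal domain $\ZZ[e^{2\pi i/d}]$. A basis exhibits $T$ as a
product of elliptic curves, and the action of $G$ descends to each factor. Let
$\Gamma$ be one of the factors.

In both cases we have a dominant equivariant map from $C$ to a curve $\Gamma$
which carries a non-zero one-form of character $\bar\chi$. So $G$ acts
faithfully on $\Gamma$, and $\pi$ is induced from the elliptic surface $S$
birational to $(\Gamma\times E_0)/G\to\Gamma/G$. Formula (\ref{eqnEigen}) for
$S$ shows that $p_g(S)>0$, and that $M_S^{2,0}=M^{2,0}$ if $M^{1,1}\neq0$.
\end{proof}

\section{Comparing ranks and Hodge numbers}\label{secCompare}

For a rational Hodge structure $N$ of weight $2$ set
\[ \delta(N)=\dim_\CC N^{1,1}-\dim_\QQ(N\cap N^{1,1}).\]
This number is non-negative and additive in direct sums. It vanishes if
$N^{1,1}=0$ or $N^{1,1}=N_\CC$.

\begin{proof}[Proof of Theorem~\ref{thmRank}]
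By Theorem~\ref{thmPure} and (\ref{eqnM}) we have
$\MW(\pi)\otimes\QQ\cong M\cap M^{1,1}$. Hence
\begin{equation}\label{eqnDelta}
 \rank\MW(\pi)=h^{m,m}(Y)-1-\delta(M).
\end{equation}
If $\pi$ is induced from $S$, then $M_S$ is a direct summand of $M$, and so
\[ \delta(M)\geq\delta(M_S)=h^{1,1}(S)-\rho(S).\]
This proves the formula if $\delta(M)=0$. If $\delta(M)>0$, then $M^{2,0}$ and
$M^{1,1}$ are both non-zero. Proposition~\ref{prpForms} yields a surface $S$ for
which $M/M_S$ has type $(1,1)$, and then $\delta(M)=\delta(M_S)$.

Each of the conditions (2), (3) and (4) is equivalent to $M^{2,0}=0$, by
(\ref{eqnPD}) and Theorem~\ref{thmPure}. If $\pi$ is induced from $S$, then
$p_g(S)=\dim M_S^{2,0}\leq\dim M^{2,0}$, so $M^{2,0}=0$ implies (1). The
converse is Proposition~\ref{prpForms}.
\end{proof}

\part{Cohomology of Weierstrass hypersurfaces}

\section{Forms of bounded pole order}\label{secPole}

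We give $x,y,z_i$ and their differentials the degrees $2n,3n,1$. Let $\eps$
denote contraction with the corresponding Euler vector field. On homogeneous
forms of degree $e$ the operator $d\eps+\eps d$ is multiplication by $e$. In
particular, a closed form $\gamma$ of degree $e\neq0$ is equal to
$d\eps(\gamma)/e$.

Let $k\geq0$, and let $\beta$ be a polynomial two-form in $x,z_0,\dots,z_m$ of
degree $(6k+3)n$ with $\eps(\beta)=0$. Then $\beta/y^{2k+1}$ is an
anti-invariant regular form on $Y^\circ$. Let $M_k\subset M_\CC$ be the space of
classes of closed forms of this shape. We compare $M_k$ with the Hodge
filtration by means of the following result.

\begin{theorem}[Deligne-Dimca \cite{DD}]\label{thmDD}
Let $s\leq i$. Every class in $F^sH^i(\PP\setminus Y,\CC)$ is represented by a
closed form $\eta/(y^2-g)^{i-s+1}$, where $\eta$ is a polynomial $i$-form.
\end{theorem}

This holds for any hypersurface, see also \cite[Chapter 6]{Dim} and
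\cite[Section 5]{HK}. The weighted case follows from the case of ordinary
projective space by pulling back along $\PP^{m+2}\to\PP$ and averaging over the
Galois group.

\begin{proposition}\label{prpPole}
We have $F^{2-k}M_\CC\subset M_k$. In particular $M_2=M_\CC$.
\end{proposition}

\begin{proof}
Since $\PP$ is a rational homology manifold, we have an exact sequence
\[ H^3(\PP\setminus Y)\to H_{2m}(Y)\to H_{2m}(\PP).\]
The involution acts trivially on the last group, so the image of the first map
contains $M$. After restriction to $Y^\circ$ this map is the residue map
$H^3(\PP\setminus Y)\to H^2(Y^\circ)(-1)$. By strictness, a class in
$F^{2-k}M_\CC$ is the residue of a class in $F^{3-k}$. By Theorem~\ref{thmDD} it
is the residue of a closed form
\[ \frac{dy\wedge\eta_1+\eta_2}{(y^2-g)^{k+1}},\]
where $\eta_1,\eta_2$ are polynomial forms not involving $dy$.

On $Y^\circ$ the $y$-direction is transversal to $Y$. So the residue is
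represented by the closed form obtained by integrating over small circles in the
$y$-direction, namely
\[ \frac1{k!}\,\frac{\partial^k}{\partial y^k}
 \left(\frac{\eta_1}{(y+\sqrt g)^{k+1}}\right)\Bigg|_{y=\sqrt g}.\]
This has the shape $(\beta+y\beta')/y^{2k+1}$, with $\beta,\beta'$ polynomial
forms in $x$ and the $z_i$. Since our class is anti-invariant, it is represented
by the anti-invariant part $\beta/y^{2k+1}$.
\end{proof}

For $(a,b)\in\cZ_k$ we define
\[ \gamma(a,b)=dx\wedge(xa+b)+\tfrac13\,dP\wedge a,\qquad
 \omega(a,b)=\frac{\eps(\gamma(a,b))}{y^{2k+1}}.\]

\begin{proposition}\label{prpSurj}
The form $\omega(a,b)$ is closed, and the resulting map $\cZ_k\to M_k$ is
surjective.
\end{proposition}

\begin{proof}
The form $\beta/y^{2k+1}$ is closed if and only if
$2g\,d\beta=(2k+1)\,dg\wedge\beta$. If so, then $\gamma=d\beta/((6k+3)n)$
satisfies $\eps(\gamma)=\beta$ and
\begin{equation}\label{eqnSyz}
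 d\gamma=0,\qquad dg\wedge\gamma=0.
\end{equation}
Conversely, let $\gamma$ be a polynomial three-form in $x,z$ of degree $(6k+3)n$
satisfying (\ref{eqnSyz}). Then $d\eps(\gamma)=(6k+3)n\gamma$ and
$dg\wedge\eps(\gamma)=6ng\gamma$, so $\eps(\gamma)/y^{2k+1}$ is closed. Thus the
space of solutions of (\ref{eqnSyz}) of this degree maps onto $M_k$.

The form $\gamma(a,b)$ is such a solution. It is closed, and by (\ref{eqnZ})
all terms vanish in
\begin{align*}
 dg\wedge\gamma(a,b)={}&dx\wedge\left(\tfrac13P\,dP\wedge a-dQ\wedge b
 -x(dQ\wedge a+dP\wedge b)\right)\\
 &+\tfrac13\,dQ\wedge dP\wedge a.
\end{align*}

If $\alpha$ is a polynomial one-form of degree $(6k-3)n$, then $dg\wedge d\alpha$
is a solution which maps to zero. Indeed, after replacing $\alpha$ by
$\eps(d\alpha)/((6k-3)n)$ we may assume that $\eps(\alpha)=0$, and then
\[ \frac{\eps(dg\wedge d\alpha)}{y^{2k+1}}
 =6n\,d\left(\frac{\alpha}{y^{2k-1}}\right).\]

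Now let $\gamma=dx\wedge\gamma_2+\gamma_3$ be any solution, where $\gamma_2$ and
$\gamma_3$ do not involve $dx$. Write $d_z$ for the differential in the
variables $z_i$. From (\ref{eqnSyz}) we get
\begin{equation}\label{eqnComp}
 (3x^2+P)\gamma_3=(x\,dP+dQ)\wedge\gamma_2,\qquad
 d_z\gamma_2=\partial\gamma_3/\partial x.
\end{equation}
Suppose that $\gamma_2$ has degree $e\geq2$ in $x$, with leading coefficient
$\mu$. By (\ref{eqnComp}), the degrees of $\gamma_3$ and $d_z\gamma_2$ in $x$
are at most $e-1$ and $e-2$. Hence $\mu$ is closed, say $\mu=d\nu$ with $\nu$ a
homogeneous polynomial form in $z$. Subtracting $\frac13dg\wedge d(x^{e-2}\nu)$
from $\gamma$ lowers $e$ and does not change the class.

We may therefore assume that $\gamma_2=xa+b$. Comparing coefficients in the
first equation of (\ref{eqnComp}) gives $\gamma_3=\frac13dP\wedge a$ and the
last two equations of (\ref{eqnZ}). The second equation gives $da=db=0$. Hence
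$\gamma=\gamma(a,b)$ with $(a,b)\in\cZ_k$.
\end{proof}

\begin{proposition}\label{prpZero}
The map $\cZ_0\to M_\CC$ is injective with image $M^{2,0}$.
\end{proposition}

\begin{proof}
The image contains $M^{2,0}$ by the two previous propositions. A non-zero
element of $\cZ_0$ has the form $(0,b)$, with $b$ closed of degree $n$. Then
$\eps(b)\neq0$, so $b$ has non-zero restriction to a general plane through the
origin. If $t$ is an affine coordinate on the corresponding line $\ell$, then
$\omega(0,b)$ restricts to $f(t)\,dt\wedge dx/y$, where $f\neq0$ is a polynomial
of degree at most $n-2$. This is a non-zero holomorphic two-form on $S_\ell$, so
its class in $M_\ell\otimes\CC$ is non-zero and of type $(2,0)$. Since
$M\to M_\ell$ is an injective morphism of Hodge structures, the same holds for
the class of $\omega(0,b)$ in $M_\CC$.
\end{proof}

\section{Calculation of the exact forms}\label{secExact}

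In this section we show that the kernel of $\cZ_k\to M_k$ is $\cB_k$ for
$k\geq1$. By Lemma~\ref{lemRes} exactness can be tested over
$U=\PP^m\setminus\{\Delta=0\}$. What remains is to bound the poles of a
primitive along $\Delta=0$. This is a question in codimension one on the base,
and for this reason the special singular points of $Y$ play no role.

Let $\cV$ be the anti-invariant part of the first relative de Rham cohomology of
the curves $y^2=g$, $y\neq0$ over $R[1/\Delta]$, with its Gauss-Manin connection
$\nabla$. Define elements of $\cV$ by
\[ u_k=\left[\frac{dx}{y^{2k+1}}\right],\qquad
 v_k=\left[\frac{x\,dx}{y^{2k+1}}\right].\]
They have degrees $-(6k+1)n$ and $-(6k-1)n$, and $u_0,v_0$ is a basis of $\cV$.
Exactness of the relative differential $d(1/y^{2k-1})$ gives
$[x^2dx/y^{2k+1}]=-\frac13Pu_k$. Exactness of $d(x/y^{2k-1})$ and
$d(x^2/y^{2k-1})$, together with $y^2=g$, gives
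\begin{equation}\label{eqnDown}
\begin{aligned}
 (6k-5)u_{k-1}&=(2k-1)\left(3Qu_k+2Pv_k\right),\\
 (6k-7)v_{k-1}&=(2k-1)\left(-\tfrac23P^2u_k+3Qv_k\right).
\end{aligned}
\end{equation}
Solving for $u_k$ and $v_k$ we find
\begin{equation}\label{eqnUp}
\begin{aligned}
 (2k-1)\Delta u_k&=9(6k-5)Qu_{k-1}-6(6k-7)Pv_{k-1},\\
 (2k-1)\Delta v_k&=2(6k-5)P^2u_{k-1}+9(6k-7)Qv_{k-1}.
\end{aligned}
\end{equation}
So $u_k,v_k$ is a basis for every $k$. Differentiation with $x$ fixed yields
\begin{equation}\label{eqnDiff}
\begin{aligned}
 \nabla u_{k-1}&=-\tfrac{2k-1}{2}\left(dQ\,u_k+dP\,v_k\right),\\
 \nabla v_{k-1}&=-\tfrac{2k-1}{2}\left(-\tfrac13P\,dP\,u_k+dQ\,v_k\right).
\end{aligned}
\end{equation}
Put $\kappa=d\Delta/(12\Delta)$ and $\theta=(9Q\,dP-6P\,dQ)/(2\Delta)$.
Substituting (\ref{eqnUp}) in (\ref{eqnDiff}) and shifting the index we obtain
\begin{equation}\label{eqnGM}
\begin{aligned}
 \nabla u_k&=-(6k+1)\,\kappa\,u_k-(6k-1)\,\theta\,v_k,\\
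 \nabla v_k&=\tfrac13(6k+1)\,P\theta\,u_k-(6k-1)\,\kappa\,v_k.
\end{aligned}
\end{equation}
We will also use the identity
\begin{equation}\label{eqnId}
 6Q\theta+4P\kappa=dP.
\end{equation}

\begin{lemma}\label{lemArc}
Let $t\mapsto z(t)$ be a germ of a holomorphic arc in $\CC^{m+1}$, not contained
in $\Delta=0$, such that $e:=\min(\frac12\ord_tP,\frac13\ord_tQ)$ is an integer.
Let $k\geq0$, and let $s$ be a meromorphic section of the pull-back of $\cV$ to
the arc. If $\nabla s$ has at most a simple pole with respect to the basis
$u_k,t^{-e}v_k$, then $s$ is holomorphic with respect to this basis.
\end{lemma}

\begin{proof}
Write $P=t^{2e}P_0$ and $Q=t^{3e}Q_0$, and define $\Delta_0,\kappa_0,\theta_0$
from $P_0,Q_0$. Then $\kappa=\kappa_0+\frac e2\frac{dt}t$ and
$\theta=t^{-e}\theta_0$. Hence the matrix of $\nabla$ in the given basis is
\[ \Theta_0-\frac{(6k+1)e}{2}\,\frac{dt}{t}\,I,\]
where $\Theta_0$ is the matrix of (\ref{eqnGM}) for $P_0,Q_0$.

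If $\Delta_0(0)\neq0$, then $\Theta_0$ is holomorphic. Suppose that
$\Delta_0(0)=0$. By the choice of $e$, both $P_0(0)$ and $Q_0(0)$ are then
non-zero. By (\ref{eqnId}) the form $\theta_0$ has a simple pole, with
$\res\theta_0=-\frac{2P_0(0)}{3Q_0(0)}\res\kappa_0$. The residue of $\Theta_0$
has trace $-12k\res\kappa_0=-k\ord_t\Delta_0$ and determinant
\[ (36k^2-1)(\res\kappa_0)^2\left(1+\frac{4P_0(0)^3}{27Q_0(0)^2}\right)=0.\]

In both cases the matrix of $\nabla$ has at most a simple pole, and the
eigenvalues of its residue are real and non-positive. If $s$ had a pole of order
$N\geq1$, then $\nabla s$ would have a pole of order $N+1$, because $N$ is not
an eigenvalue.
\end{proof}

\begin{proposition}\label{prpKer}
For $k\geq1$ the kernel of $\cZ_k\to M_k$ is $\cB_k$. If $\Delta$ is squarefree,
then $\cB_1\cong R_n$.
\end{proposition}

\begin{proof}
The variety $U$ is affine and $\nabla$ has regular singularities. So
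$H^1(U,\VV_\CC)$ is calculated by the complex of global algebraic $\cV$-valued
forms on $U$ \cite{DelEq}, i.e., of $\cV$-valued forms over $R[1/\Delta]$ which
have degree zero and are killed by $\eps$. Up to sign, the identification of
Lemma~\ref{lemRes} is integration along the fibers, cf.\ \cite{KO}. Modulo terms
without $dx$ we have
\[ \omega(a,b)=(\eps(b)+x\eps(a))\wedge\frac{dx}{y^{2k+1}}.\]
Hence $(a,b)$ lies in the kernel if and only if
\begin{equation}\label{eqnExact}
 \eps(b)\,u_k+\eps(a)\,v_k=\nabla s
\end{equation}
for some $s\in\cV$ of degree zero. Write
\[ s=\frac{2n}{2k-1}\left((6k-5)\,p\,u_{k-1}+(6k-7)\,q\,v_{k-1}\right),\]
with $p,q\in R[1/\Delta]$ of degrees $(6k-5)n$ and $(6k-7)n$. From
(\ref{eqnDown}) and (\ref{eqnDiff}) we get
\[ \nabla s=\eps\left(dQ\wedge dp-\tfrac13P\,dP\wedge dq\right)u_k
 +\eps\left(dP\wedge dp+dQ\wedge dq\right)v_k.\]
Since $\eps$ is injective on closed forms of non-zero degree, (\ref{eqnExact})
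is equivalent to $(a,b)=D(p,q)$.

It remains to show that $\Delta p$ and $\Delta q$ are then polynomials. Take an
arc transversal to a component of $\Delta=0$ at a general point, and replace $t$
by $t^6$, so that $e$ is an integer. The left hand side of (\ref{eqnExact}) is
holomorphic in the basis $u_k,t^{-e}v_k$, and by Lemma~\ref{lemArc} so is $s$.
The functions $t^{-e}P^2$ and $t^{-e}Q$ are holomorphic. By (\ref{eqnUp}) it
follows that $\Delta s$ is holomorphic in the basis $u_{k-1},v_{k-1}$. So
$\Delta p$ and $\Delta q$ have no pole along the given component. This proves
the first claim.

Suppose that $\Delta$ is squarefree and that $k=1$. On a transversal arc we have
$\ord_t\Delta=1$, hence $e=0$. By (\ref{eqnUp}) and (\ref{eqnExact}), $\nabla s$
has at most a simple pole in the basis $u_0,v_0$. Lemma~\ref{lemArc} with $k=0$
shows that $p$ and $q$ are polynomials. So $p\in R_n$, and $q=0$ since it has
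degree $-n$. Finally, if $D(p,0)=0$ and $p\neq0$, then $d\Delta\wedge dp=0$. By
homogeneity $\Delta$ is then a constant multiple of $p^{12}$, which is absurd.
\end{proof}

\section{The method}\label{secMethod}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Proposition~\ref{prpZero} gives $\dim M^{2,0}=r_0$. Propositions~\ref{prpSurj}
and~\ref{prpKer} give $\cZ_k/\cB_k\cong M_k$ for $k=1,2$. By
Proposition~\ref{prpPole} we get $\dim M=r_2$. The formulas for the Hodge and
Betti numbers now follow from (\ref{eqnPD}) and (\ref{eqnM}).

If $r_0=0$, then $\MW(\pi)\otimes\CC\cong M_\CC=F^1M_\CC$, and this space equals
$M_1$ by Proposition~\ref{prpPole}. If $r_2=2r_0$, then $M^{1,1}=0$ and the rank
is zero. In the remaining case Proposition~\ref{prpForms} gives a surface $S$
with $M_S^{2,0}=M^{2,0}$. Then $p_g(S)=r_0$, so $h^{1,1}(S)=10(r_0+1)$, and
\[\delta(M)=\delta(M_S)=10(r_0+1)-\rho(S).\]
Now apply (\ref{eqnDelta}).
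\end{proof}

\begin{proof}[Proof of Corollary~\ref{corRed}]
We have $r_0=0$ by Theorems~\ref{thmRank} and~\ref{thmMain}. Let $a$ and $b$ be
the contractions of $dz_0\wedge dz_1\wedge dz_2$ with $\xi$ and $\eta$. Then
(\ref{eqnZ}) becomes the stated system, and $\dim\cB_1=\binom{n+2}2$ by
Proposition~\ref{prpKer}.
\end{proof}

In summary, the rank is found as follows.

\begin{procedure}
Start with a minimal equation \textup{(\ref{eqnWei})}.
\begin{enumerate}
\item Calculate the dimension $r_0$ of the space of closed $b\in\Omega^2_n$ with
$dP\wedge b=dQ\wedge b=0$. Put $k=1$ if $r_0=0$, and $k=2$ otherwise.
\item Solve the linear system \textup{(\ref{eqnZ})} to find $\cZ_k$.
\item Find the pairs $(p,q)\in\Delta^{-1}(R_{(6k+7)n}\oplus R_{(6k+5)n})$ for
which $\Delta^2$ divides the pair of polynomial forms $\Delta^2D(p,q)$. This is
a linear condition. Apply $D$ to find $\cB_k$, and hence $r_k$.
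\item If $r_0=0$, then the rank is $r_1$. If $r_0>0$ and $r_2=2r_0$, then it is
$0$. Otherwise it is $r_2-12r_0-10+\rho(S)$, with $S$ as in
Proposition~\ref{prpForms}.
\end{enumerate}
\end{procedure}

The entries of all matrices involved are polynomials in the coefficients of $P$
and $Q$. This has the following consequence.

\begin{corollary}\label{corCons}
Fix $m$ and $n$. In the space of minimal equations \textup{(\ref{eqnWei})},
those which are not induced from a non-rational elliptic surface form a Zariski
open set. On this set $\rank\MW(\pi)$ is a constructible function, and it is
upper semicontinuous on the subset where $\Delta$ is squarefree.
\end{corollary}

\part{Examples and an application}

\section{Examples}\label{secExa}

\begin{example}
We recalculate an example from \cite[Section 10]{HK} without looking at its
singularities. Let $m=2$, $n=1$, $P=0$ and $Q=w^2(w-z_1^2)$, where $w=z_0z_2$.
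Since $n=1$ we have $r_0=0$. The torus acting by
$(z_0,z_2)\mapsto(\lambda z_0,\lambda^{-1}z_2)$ is connected, so it acts
trivially on $M$. We may therefore replace $\cZ_1$ and $\cB_1$ by their
invariant parts.

Let $a$ be an invariant closed two-form of degree $e\in\{5,7\}$ with
$dQ\wedge a=0$. Its contraction with $z_0\partial_0-z_2\partial_2$ is closed,
hence equal to $d\phi$ with $\phi\in R_e$, and $dQ\wedge d\phi=0$. Thus $\phi^6$
is a constant multiple of $Q^e$, which forces $\phi=0$. It follows that
$a=f\,dw\wedge dz_1$, with $f\in\CC[w,z_1]$ of degree $e-3$. Conversely, every
such form is closed and satisfies $dQ\wedge a=0$. So the invariant part of
$\cZ_1$ has dimension $2+3=5$.

We have $D(p,q)=(dQ\wedge dq,dQ\wedge dp)$, with $\deg p=1$ and $\deg q=-1$. For
invariant $p$ and $q$, a look at leading terms shows that this pair is
polynomial exactly when $wp$ and $wq$ are polynomials. This leaves
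$p\in\langle z_1,z_1^3/w\rangle$ and $q\in\langle z_1/w\rangle$, and $D$ is
injective on this space. Hence the rank is $5-3=2$, in agreement with \cite{HK}.
\end{example}

\begin{example}
Let $F$ define a plane sextic with nine cusps. The threefold $y^2=x^3+F$ has
rank $6$ (see \cite{Klo}), and it has $r_0=0$ since $n=1$. In the notation of
(\ref{eqnEigen}) we get $\dim A_\chi=3$ and $A_{\bar\chi}=0$. The threefold
$y^2=x^3+F^5$ comes from the same cyclic cover, with $\chi$ and $\bar\chi$
interchanged. It has $r_0=3$ and $r_2=6$. So it belongs to case (2) of
Theorem~\ref{thmMain}: its rank is $0$, although $h^4(Y)=7$.
\end{example}

\begin{example}\label{exaK3}
Let $n=2$, and let $P$ and $Q$ depend only on $z_0$ and $z_1$. Then $\pi$ is
induced from an elliptic K3 surface $S$. It has the same Mordell-Weil lattice as
$S$, because $K$ is purely transcendental over $\CC(z_1/z_0)$.

Elliptic K3 surfaces have $18$ moduli, and a very general one has rank $0$. By
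the surjectivity of the period map, for each $d\geq2$ there is a
$17$-dimensional family whose very general member has as N\'eron-Severi lattice
the sum of a hyperbolic plane and $\langle-2d\rangle$. Its Mordell-Weil group is
infinite cyclic, with a generator of height $2d$. Thus the loci of rank $0$ and
of rank $1$ are both Zariski dense among these equations, and the heights of
generators are unbounded. So Corollary~\ref{corCons} and
Theorem~\ref{thmHeight} both fail if $r_0>0$ is allowed.
\end{example}

\section{An application}\label{secApp}

If $r_0=0$, then every class in $H^2(Y^*,\ZZ)$ is the class of a divisor. Small
generators of $\MW(\pi)$ can therefore be found from a triangulation of $Y$.

\begin{proof}[Proof of Theorem~\ref{thmHeight}]
Since $\MW(\pi)$ is finitely generated, one general line $\ell$ computes the
heights of all sections. Let $Z$ be a Weil divisor on $Y$ with image
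$\sigma\in\MW(\pi)$. Its class restricts to a class in $H^2(Y_\ell^*)$. Since
$Y_\ell$ has only quotient singularities, $H^2(Y_\ell)\to H^2(Y_\ell^*)$ is an
isomorphism, so we obtain a class $Z_\ell\in H^2(Y_\ell)$. Let
$H_\ell=H\cap Y_\ell$. We have $H_\ell^2=1/n$. Over $\QQ$, the trivial lattice
of $S_\ell$ is spanned by the pull-back of $H_\ell$ and the curves contracted by
$S_\ell\to Y_\ell$. The height is minus the square of the projection orthogonal
to this lattice \cite{SS}. So the height of $\sigma$ equals
\begin{equation}\label{eqnHeight}
 n\,(Z_\ell\cdot H_\ell)^2-Z_\ell^2.
\end{equation}

The space $\PP$ is the quotient of the unit sphere in $\CC^{m+3}$ by a circle
action. The invariant functions
\[ z_i\bar z_j,\quad x\bar z_i^{2n},\quad y\bar z_i^{3n},\quad |x|^2,\quad
 |y|^2,\quad x^3\bar y^2\]
separate the orbits, so they embed $\PP$ in a Euclidean space whose dimension
depends only on $m$. The images of $Y$, $\Sigma$, $Y_\ell$, $\Sigma_\ell$ and
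$H_\ell$ are compact, and they are projections of real algebraic sets given by
equations of degree $O(n)$. The numbers of equations and of variables depend
only on $m$. When these two numbers are fixed, quantifier elimination and
semi-algebraic triangulation have output of size polynomial in the degree
\cite[Chapters 5, 11 and 14]{BPR}. Hence $Y$ has a triangulation with
$N\leq(2n)^{c'}$ simplices in which the other four sets are subcomplexes, where
$c'$ depends only on $m$.

After a barycentric subdivision, which only changes $c'$, the space $Y^*$
retracts by deformation onto the subcomplex $T$ of simplices disjoint from
$\Sigma$. In the same way $Y_\ell^*$ retracts onto a subcomplex $T_\ell$. We
have $T_\ell\subset T$, because $\Sigma\cap Y_\ell\subset\Sigma_\ell$.

The integral $2$-cocycles on $T$ form the kernel of a matrix of size at most $N$
with entries $0,\pm1$. By Cramer's rule this kernel has a $\QQ$-basis consisting
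of integral vectors with entries at most $N!$ in absolute value. It is generated
by the integral points of the parallelepiped spanned by this basis. Hence
$H^2(Y^*,\ZZ)$ is generated by cocycles $\zeta$ whose values are bounded by
$N\cdot N!$. Since $r_0=0$, the proof of Theorem~\ref{thmPure} shows that each
$\zeta$ represents the class of a divisor $Z$, and that the corresponding
sections generate $\MW(\pi)$.

The map $H^2(Y_\ell)\to H^2(T_\ell)$ is an isomorphism, so $\zeta|_{T_\ell}$
extends to a rational cocycle $\zeta'$ on $Y_\ell$, which represents $Z_\ell$.
Finding $\zeta'$ means solving a linear system with coefficients $0,\pm1$. By
Cramer's rule we can choose $\zeta'$ with values bounded by $N^{O(N)}$. Now
$Z_\ell^2$ is the value of $\zeta'\cup\zeta'$ on the fundamental cycle of
$Y_\ell$, and $Z_\ell\cdot H_\ell$ is the value of $\zeta'$ on the fundamental
cycle of $H_\ell$. Both cycles are sums of at most $N$ oriented simplices. Hence
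(\ref{eqnHeight}) is at most $nN^{O(N)}$, which is at most $\exp((2n)^c)$ for a
suitable $c$ depending only on $m$.
\end{proof}

\end{document}
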